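# Brauer–Manin obstructions of order 5 and 7 to the Hasse principle on K3 pencils of genus one curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct infinitely many K3 surfaces over $\mathbf Q$, each with a pencil of genus one curves, whose algebraic Brauer group is constant and on which a transcendental class of order 5 obstructs the Hasse principle. We also construct K3 surfaces over $\mathbf Q$ with an algebraic obstruction of order 7 to the Hasse principle, and elliptic K3 surfaces over $\mathbf Q$ with transcendental obstructions of order 11, 13 and 17 to weak approximation.

## 1. Introduction

For a smooth projective variety $X/\mathbf Q$, put $\operatorname{Br}_1X=\ker(\operatorname{Br}X\to\operatorname{Br}\bar X)$. Classes in $\operatorname{Br}_1X$ are *algebraic* and the others are *transcendental*. Wittenberg [W] constructed an elliptic K3 surface over $\mathbf Q$ on which a transcendental class of order 2 obstructs weak approximation. To my knowledge, the best later results for K3 surfaces are the following.

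* **Hasse principle.** Hassett and Várilly-Alvarado [HV] found a transcendental obstruction of order 2. Answering a question of Ieronymou and Skorobogatov [IS], Corn and Nakahara [CN] found an algebraic obstruction of order 3, and Berg and Várilly-Alvarado [BV] found a transcendental one. Gvirtz-Chen, Loughran and Nakahara [GLN] gave examples of order 3 in which the 2-primary classes give no obstruction. I know of no example, over any number field, involving a prime greater than 3.
* **Weak approximation over $\mathbf Q$.** Transcendental obstructions of order 3 and 5 appear in [IS], and of order 7 in work of Alaa Tawfik and Newton [AN]. Larger primes occur after enlarging the ground field [BN]. Skorobogatov and Zarhin [SZ] exhibited transcendental classes of prime order up to 13 on Kummer surfaces.

Our main theorem replaces weak approximation in Wittenberg's theorem by the Hasse principle, and does so for a new prime.

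**Theorem A.** *For every prime $\ell\equiv 43\pmod{1025}$ there are a K3 surface $X=X_\ell$ over $\mathbf Q$, a genus one fibration $X\to\mathbf P^1_{\mathbf Q}$, and a class $\alpha\in\operatorname{Br}X$ of order 5 with the following properties.*

1. *$X$ has points over every completion of $\mathbf Q$, and it has a zero-cycle of degree 1.*
2. *For $M\in X(\mathbf Q_v)$, we have $\alpha(M)\ne0$ if and only if $v=\ell$. Hence $X(\mathbf A_{\mathbf Q})^\alpha=\emptyset$ and $X(\mathbf Q)=\emptyset$.*
3. *$\operatorname{Br}_1X=\operatorname{Br}\mathbf Q$. In particular, $\alpha$ is transcendental.*
4. *The classes of order prime to 5 do not obstruct the Hasse principle.*

*The surfaces $X_\ell$ are pairwise non-isomorphic over $\mathbf Q$.*

As in [W], the class $\alpha$ is divisible in $\operatorname{Br}\bar X$, since $X$ is a K3 surface.

**Theorem B.** *There are infinitely many K3 surfaces over $\mathbf Q$ that have a genus one fibration over $\mathbf P^1_{\mathbf Q}$, points everywhere locally and a zero-cycle of degree 1, and on which an algebraic class of order 7 obstructs the Hasse principle. The classes of order prime to 7 do not obstruct it.*

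**Theorem C.** *For $p=11,13,17$ there is an elliptic K3 surface $Y/\mathbf Q$, with a section and with $\operatorname{Br}_1Y=\operatorname{Br}\mathbf Q$, on which a transcendental class of order $p$ obstructs weak approximation.*

We do not obtain a transcendental obstruction of order 7 to the Hasse principle. Theorem C is a short deduction from [SZ] and known congruences between elliptic curves.

For Theorems A and B we twist an elliptic K3 surface by a finite group containing a translation of order 5 or 7. The translation part of the twist is ramified at $\ell$. This forces the $\ell$-adic points into fibres close to those containing fixed points of the translation, where the Brauer class can be computed. The local arguments are those of descent by 5- and 7-isogenies; compare [F1].

## 2. Preliminaries

Let $p\ge5$ be prime, and let $E$ be an elliptic curve over a field $F$ of characteristic 0 with a point $P\in E(F)$ of order $p$. We use the following notation.

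* $f:E\to E'=E/\langle P\rangle$ is the quotient map, and $\hat f$ is its dual.
* $\nu:E[p]\to\mu_p$ is the Weil pairing with $P$. It identifies $\ker\hat f\cong E[p]/\langle P\rangle$ with $\mu_p$.
* $\delta:E(F)\to H^1(F,E[p])$ is the Kummer map.
* $a(Q)=\nu_*\delta(Q)\in F^*/F^{*p}$ is the class of the $\mu_p$-torsor $\hat f^{-1}(Q)$.

**Lemma 2.1.** *Let $F$ be complete for a discrete valuation, with perfect residue field. Suppose $E$ is given by an integral Weierstrass equation with $P=(0,0)$.*

* **(G)** *If the reduction is smooth, then $f^{-1}(Q')$ is an unramified $\mathbf Z/p$-torsor for every $Q'\in E'(F)$.*
* **(M)** *If $P$ reduces to a split node, then $E[p]=\langle P\rangle\oplus W$, where $W\cong\mu_p$ consists of the $p$-torsion points with nonsingular reduction. Moreover $\delta(E(F))\subset H^1(F,W)$.*
* **(N)** *If the reduction is singular, $P$ reduces to a smooth point, and the residue characteristic is not $p$, then $a(Q)=1$ for all $Q\in E(F)$.*

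*Proof.* In case (G), $P$ has nonzero reduction, so $f$ extends to a finite étale isogeny of elliptic schemes.

In case (M), $E$ is a Tate curve and $W$ is the image of $\mu_p$. Since $F^*\to E(F)$ is onto, $\delta$ factors through $H^1(F,W)$.

In case (N), the smooth locus of the reduction has a point of order $p$, so it is a torus. After an unramified extension of degree at most 2, $E$ is a Tate curve with $\langle P\rangle=\mu_p$. Then $\delta(Q)$ comes from $\langle P\rangle=\ker\nu$. Restriction to this extension is injective on $F^*/F^{*p}$. ∎

We use the following theorem to prove that classes are unramified.

**Theorem 2.2** (Harari [H, Théorème 2.1.1]). *Let $X$ be a smooth projective geometrically integral variety over a number field $k$. Let $X^\circ\subset X$ be a dense open set and $\alpha\in\operatorname{Br}X^\circ$. If $\alpha\notin\operatorname{Br}X$, then $\alpha$ takes a nonzero value on $X^\circ(k_v)$ for infinitely many places $v$.*

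The next argument is known; compare [CV] and [Na].

**Lemma 2.3.** *Let $X\to\mathbf P^1_{\mathbf Q}$ be a genus one fibration on a smooth projective surface, with a multisection $\Sigma$ of prime degree $p$. If $X(\mathbf A_{\mathbf Q})\neq\emptyset$, then some adelic point is orthogonal to all classes of order prime to $p$.*

*Proof.* By compactness it suffices to treat $(\operatorname{Br}X)[m]$ for a single $m$ prime to $p$. Write $1=pr+ms$, and write $\Sigma_b$ for the intersection of $\Sigma$ with the fibre $X_b$.

For each $v$, choose a $\mathbf Q_v$-point $M_v$ on a smooth fibre $X_{b_v}$. The divisor $r\Sigma_{b_v}+msM_v$ has degree 1, so it is linearly equivalent on that fibre to a point $M'_v$. The cycles $\Sigma_{b_v}$ and $\Sigma_0$ are rationally equivalent. Hence $A(M'_v)=rA(\Sigma_0)$ in $\operatorname{Br}\mathbf Q_v$ for every $A\in(\operatorname{Br}X)[m]$. Since $\Sigma_0$ is defined over $\mathbf Q$, the invariants sum to zero. ∎

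Finally, let $\chi$ be an unramified $\mathbf Z/p$-valued character of a local field. Then $\chi\cup a$ has invariant $v(a)\chi(\mathrm{Frob})/p$, up to a fixed sign convention.

## 3. A cohomology class with prescribed values at the cusps

In Sections 3–5 we take $p=5$ and
$$E:\ y^2+(1-t)xy-ty=x^3-tx^2,\qquad P=(0,0),\qquad \Delta=t^5(t^2-11t-1).$$
This is the universal elliptic curve over $Y_1(5)$. Near $t=\infty$ we use the rescaled equation $y^2+(s-1)xy-s^2y=x^3-sx^2$, where $s=1/t$. Case (M) holds whenever $t$ has nonzero valuation. When $t$ is a unit, $P$ reduces to a smooth point. Put $V=E[5]$.

Let $\varphi,\varphi'=(1\pm\sqrt5)/2$. The roots of $t^2-11t-1$ are $\theta=\varphi^5=5\varphi+3$ and $\theta'=\varphi'^5$. We make the quadratic base change
$$t=\frac{27z+1}{z(3-z)},\qquad\text{that is,}\qquad tz^2-(3t-27)z+1=0. \tag{1}$$
It is branched at the roots of $9t^2-166t+729$, which generate $\mathbf Q(\sqrt{82})$. So it is unramified over $0,\infty,\theta,\theta'$. Its covering involution is
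$$\sigma(z)=\frac{3-z}{27z+1}.$$
We call the four points $z=0,\ 3,\ \infty,\ -1/27$ the *cusps*. They are the zeros and poles of $t$, and
$$\sigma(0)=3,\qquad\sigma(\infty)=-1/27. \tag{2}$$
The cusps remain distinct modulo every prime other than $2,3,41$.

Let $\lambda_1,\lambda_2$ be the roots of $T^2+T-\varphi(T-1)$, and let $\lambda_3,\lambda_4$ be the roots of $T^2+T-\varphi'(T-1)$. These are algebraic units. From $\lambda_1\lambda_2=\varphi$ and $\lambda_1+\lambda_2=\varphi^{-1}$ we get
$$\lambda_1^5+\lambda_2^5=\varphi^{-5}-5\varphi^{-2}+5\varphi=15\varphi-18=3\theta-27.$$
Therefore
$$z(3-z)(t-\theta)=\theta z^2-(3\theta-27)z+1=(1-\lambda_1^5z)(1-\lambda_2^5z). \tag{3}$$
The conjugate identity holds for $\theta',\lambda_3,\lambda_4$.

Fix a primitive fifth root of unity $\zeta$ and put $N=\mathbf Q(\zeta,\lambda_1,\dots,\lambda_4)$. This is a Galois extension of $\mathbf Q$ whose degree $n$ is a power of 2. The two quadratics have discriminants $2-5\varphi$ and $2-5\varphi'$, of norm $-31$. These generate the two distinct primes of $\mathbf Q(\sqrt5)$ above 31. In particular, $N$ is unramified at all primes other than 5 and 31.

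Let $U\subset\mathbf P^1_{\mathbf Q}$ be the complement of the cusps and the four points $z=\lambda_j^{-5}$. The curve $E$ is an elliptic scheme over $U$ and over
$$\mathcal U=\operatorname{Spec}\mathcal O_N\Big[\frac1{2\cdot3\cdot5\cdot41},\ z,\ \frac1{z(3-z)(27z+1)\prod_j(1-\lambda_j^5z)}\Big].$$

At a cusp $c$, let $u$ be the local parameter $z-c$, or $1/z$ if $c=\infty$. Over $\mathbf Q((u))$, Lemma 2.1(M) gives a projection $p_c:V\to\mathbf Z/5$ with kernel $W$ and $p_c(P)=1$. Since $\zeta\notin\mathbf Q$, we have $H^1(\mathbf Q((u)),\mathbf Z/5)=H^1(\mathbf Q,\mathbf Z/5)$. Thus every $\xi\in H^1(U,V)$ defines Dirichlet characters
$$\chi_c=(p_c)_*\xi\in H^1(\mathbf Q,\mathbf Z/5).$$

**Proposition 3.1.** *There is a class $\xi\in H^1(U,V)$ such that:*

* *(a) $\nu_*\xi$ is a multiple of the Kummer class of $z$;*
* *(b) the restriction of $\xi$ to $U_N$ extends to $\mathcal U$;*
* *(c) $\chi_0=\chi_\infty=0$;*
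* *(d) $\chi_3$ and $\chi_{-1/27}$ are ramified at 41 and unramified outside $\{5,41\}$.*

*Proof.* For a nonzero element $h$ of a field containing $\zeta$, define the character $\kappa_h$ by $\gamma(h^{1/5})=\zeta^{\kappa_h(\gamma)}h^{1/5}$.

*Step 1: the module $V$.* Complete $P$ to a basis $P,P'$ of $V$. Over $\mathbf Q(\zeta)(t)$ we have $\gamma P'=P'+\kappa_e(\gamma)P$ for some function $e$. The character $\kappa_e$ is unramified where $E$ has good reduction. It is locally trivial at $t=0,\infty$ by Lemma 2.1(M). It is ramified at $\theta$ and $\theta'$, where the fibres have type $I_1$.

So, modulo fifth powers, $e$ is a nontrivial power of $(t-\theta)/(t-\theta')$; the constant factor is trivial by the condition at $\infty$. After rescaling $P'$ and using (3), we may assume
$$e=\prod_{j=1}^4(1-\lambda_j^5z)^{\epsilon_j},\qquad(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1).$$

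*Step 2: a cocycle.* We use the standard construction of a Heisenberg extension from a norm relation (see, for example, [Sh]). Let $w^5=z$. For $i\in\mathbf Z/5$ put
$$e_i=\prod_{j=1}^4(1-\zeta^i\lambda_jw)^{\epsilon_j},$$
so that $\prod_ie_i=e$. Choose fifth roots $\rho_i$ of $e_i$. For $\gamma$ in the absolute Galois group of $N(z)$, define $b_i(\gamma)\in\mathbf Z/5$ by
$$\gamma\rho_i=\zeta^{b_i(\gamma)}\rho_{i+\kappa_z(\gamma)}.$$
Then $\sum_ib_i=\kappa_e$ and $b_i(\gamma\gamma')=b_i(\gamma')+b_{i+\kappa_z(\gamma')}(\gamma)$. Hence $m=-\sum_i i\,b_i$ satisfies
$$m(\gamma\gamma')=m(\gamma)+m(\gamma')+\kappa_e(\gamma)\kappa_z(\gamma').$$
This says that $\xi^0(\gamma)=m(\gamma)P+\kappa_z(\gamma)P'$ is a cocycle with values in $V$.

Adjoining $w$ and the $\rho_i$ gives a finite étale cover of $\mathcal U$, so $\xi^0\in H^1(\mathcal U,V)$. Put
$$\xi=\operatorname{cores}_{N/\mathbf Q}(\xi^0|_{U_N}).$$
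The class $\nu_*\xi^0$ is a multiple of the class of $z$, which gives (a). The restriction of $\xi$ to $U_N$ is the sum of the conjugates of $\xi^0$, which gives (b).

*Step 3: restriction to $N(w)$.* Put $\eta=\prod_{i=0}^4e_i^{\,i}$. Over $N(w)$ we have $\xi^0=-\kappa_\eta P$.

Let $g\in\operatorname{Gal}(N(w)/\mathbf Q(w))=\operatorname{Gal}(N/\mathbf Q)$, with $g\zeta=\zeta^r$. It preserves the pairs $\{\lambda_1,\lambda_2\}$ and $\{\lambda_3,\lambda_4\}$ if $r^2\equiv1\pmod 5$, and exchanges them if $r^2\equiv-1$. Modulo fifth powers we therefore have $g(e_i)=e_{ri}^{r^2}$, and so $g(\eta)=\eta^r$. It follows that $g\cdot\kappa_\eta=r^{-1}\kappa_{g(\eta)}=\kappa_\eta$. Summing over $g$ gives
$$\xi|_{N(w)}=-n\,\kappa_\eta P.$$

The function $\eta(w)$ has no zero or pole above a cusp $c$. Choose $w_c$ with $w_c^5=c$, and let $L=N(w_c)$, with $L=N$ if $c=\infty$. Applying $p_c$ over the completion of $N(w)$ at $w_c$ gives
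$$\chi_c|_L=-n\,\kappa_{\eta(w_c)}. \tag{4}$$
The values $\eta(0)=1$ and $\eta(\infty)=(\varphi/\varphi')^{10}$ are fifth powers. Since $5\nmid n$, this proves (c).

*Step 4: ramification.* Let $c=3$ or $c=-1/27$. By (3),
$$\prod_{j=1,2}\ \prod_{i=0}^4(1-\zeta^i\lambda_jw_c)=\begin{cases}82&\text{if }c=3,\\ 82\,\theta/3^6&\text{if }c=-1/27.\end{cases} \tag{5}$$
The same holds for $j=3,4$, with $\theta'$ in place of $\theta$. All the factors are integral away from 3.

Above a prime $q\notin\{2,3,5,41\}$, all the factors are therefore units. The ramification index of $q$ in $L$ is prime to 5, so (4) shows that $\chi_c$ is unramified at $q$. A character of order 5 cannot ramify at 2 or 3.

Now let $\mathfrak P$ be a prime of $L$ above 41. It is unramified over $\mathbf Q$. By (5), exactly one factor $1-\zeta^i\lambda_jw_c$ with $j\in\{1,2\}$ is a non-unit at $\mathfrak P$, and its valuation is 1. The same is true of exactly one factor $1-\zeta^{i'}\lambda_{j'}w_c$ with $j'\in\{3,4\}$. Thus
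$$v_{\mathfrak P}(\eta(w_c))=i-i',\qquad 0\le i,i'\le4.$$

If $i=i'$, then $\lambda_j\equiv\lambda_{j'}\pmod{\mathfrak P}$ is a common root of $T^2+T-\varphi(T-1)$ and $T^2+T-\varphi'(T-1)$. Subtracting shows that this root is 1, and then $2\equiv0\pmod{\mathfrak P}$, which is false. So the valuation is nonzero modulo 5, and $\chi_c$ is ramified at 41. ∎

## 4. Local evaluation

Let $E_U\to U$ be the elliptic scheme. Multiplication by 5 is a $V$-torsor over $E_U$. Taking the cup product of $\xi$ with its class, and applying the Weil pairing, gives a class $\beta\in(\operatorname{Br}E_U)[5]$. For a point $Q$ above $z_0\in U(F)$,
$$\beta(Q)=\xi(z_0)\cup\delta(Q).$$

**Proposition 4.1.** *Let $F$ be a finite extension of $\mathbf Q_q$, with valuation $v$. Let $Q\in E_U(F)$ lie above $z_0$.*

* *(a) Suppose $q\ne5$ or $F=\mathbf Q_5$. If $a(Q)=1$, then $\beta(Q)=0$.*
* *(b) Suppose $q\notin\{2,3,5,41\}$. If $z_0$ reduces to the cusp $c$, then $\beta(Q)=\chi_c\cup a(Q)$. If $z_0$ does not reduce to a cusp, then $\beta(Q)=0$ and $v(a(Q))\equiv0\pmod5$.*

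*Proof.* Put $t_0=t(z_0)$.

(a) We have $Q=\hat f(Q')$ for some $F$-point $Q'$. So $\delta(Q)=\psi P$, where $\psi\in H^1(F,\mathbf Z/5)$ is the class of $f^{-1}(Q')$. By Proposition 3.1(a), $\beta(Q)$ is a multiple of $\psi\cup z_0$.

If $v(t_0)\ne0$, Lemma 2.1(M) gives $\delta(Q)\in H^1(F,\langle P\rangle)\cap H^1(F,W)=0$, so $\beta(Q)=0$.

If $v(t_0)=0$, then $z_0$ is a unit by (1). There are three cases.

* If the reduction is good, then $\psi$ is unramified by Lemma 2.1(G). So $\psi\cup z_0=0$.
* If the reduction is bad and $q\ne5$, then (3) or its conjugate shows that $z_0$ is congruent to some $\lambda_j^{-5}$ in the compositum $FN$. By Hensel's lemma $z_0$ is a fifth power in $FN$, and hence in $F$. So $\psi\cup z_0=0$.
* Bad reduction cannot occur when $F=\mathbf Q_5$. It would force $t_0\equiv3\pmod5$, and (1) would give $3z_0^2+3z_0+1\equiv0\pmod 5$, which has no solution.

(b) Suppose $z_0$ does not reduce to a cusp. Then $t_0$ is a unit. If the reduction is bad, then $a(Q)=1$ by Lemma 2.1(N), and (a) applies.

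For the remaining cases we may replace $F$ by $FN$, since the degree is prime to 5. If the reduction is good, then $z_0\in\mathcal U(\mathcal O_F)$. Both $\xi(z_0)$ and $\delta(Q)$ are then unramified, and both assertions follow.

Now suppose $z_0$ reduces to $c$. Put $R=\mathcal O_F[[u]]$, where $u$ is the local parameter at $c$. Either $t$ or $1/t$ is $u$ times a unit of $R$, and there is a natural map $\operatorname{Spec}R[1/u]\to\mathcal U$.

By Hensel's lemma, the smooth locus of the Weierstrass model over $R$ has a section of order 5. It generates a complement to $\langle P\rangle$ in $V$ over $R[1/u]$. This complement specialises to the subgroup $W$ of Lemma 2.1(M), both over $F((u))$ and at the point $z_0$. Projecting $\xi$ along it gives a class in
$$H^1(R[1/u],\mathbf Z/5)\cong(\mathcal O_F^*/\mathcal O_F^{*5})\times u^{\mathbf Z/5}.$$
Here we use that $\zeta\in F$ and that $R$ is factorial. This group injects into $H^1(F((u)),\mathbf Z/5)$, where our class equals the unramified character $\chi_c$. So the class equals $\chi_c$ already over $R[1/u]$.

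Specialising at $z_0$, we get $\xi(z_0)=\chi_cP+\xi'$ with $\xi'\in H^1(F,W)$. Also $\delta(Q)\in H^1(F,W)$, and the Weil pairing is trivial on $W\times W$. Hence $\beta(Q)=\chi_c\cup\nu_*\delta(Q)=\chi_c\cup a(Q)$. ∎

## 5. Proof of Theorem A

Fix a prime $\ell\equiv43\pmod{25\cdot41}$. It has order 4 modulo 25. Modulo 41 it equals 2, which is a square ($17^2\equiv2$) but not a fifth power ($2^8\equiv10$). Proposition 3.1(c) and (d) therefore give
$$\chi_0(\mathrm{Frob}_\ell)=\chi_\infty(\mathrm{Frob}_\ell)=0,\qquad\chi_3(\mathrm{Frob}_\ell)\ne0,\qquad\chi_{-1/27}(\mathrm{Frob}_\ell)\ne0. \tag{6}$$

### 5.1. The twisting element

Let $k=\mathbf Q(\sqrt{41})$, with conjugation denoted by a bar. It has class number 1. The primes $2,5,\ell$ split in $k$, and $3,7$ are inert. Write $\ell=\pm\varpi\bar\varpi$ with $\varpi\in\mathcal O_k$.

The unit $\varepsilon=32+5\sqrt{41}$ has norm $-1$. Under the embedding $k\to\mathbf Q_5$ with $\sqrt{41}\equiv4\pmod{25}$, we have $\varepsilon^2\equiv4\pmod{25}$. So $\varepsilon^2$ generates $\mathbf Z_5^*/\mathbf Z_5^{*5}$. Choose $j$ such that
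$$\tau=\varepsilon^{2j}\varpi/\bar\varpi$$
is a fifth power under this embedding. For $\ell=43$ one may take $\varpi=11+2\sqrt{41}$ and $j=2$.

We have $\tau\bar\tau=1$. The element $\tau$ has valuations $1$ and $-1$ at the two primes above $\ell$, and it is a unit elsewhere. Moreover,
$$\tau\text{ is a fifth power at every prime of }k\text{ above }2,3,5,7,41. \tag{7}$$
At 5 this follows from the choice of $j$ and from $\bar\tau=\tau^{-1}$. At $2,3,7$ the residue fields have $2,9,49$ elements, so every unit is a fifth power. At 41 we have $\tau\equiv\bar\tau$, and hence $\tau\equiv\pm1$.

### 5.2. The surface

Let $S\to\mathbf P^1_z$ be the minimal elliptic surface with generic fibre $E'=E/\langle P\rangle$. By Tate uniformisation, its singular fibres have type $I_1$ at the four cusps and type $I_5$ at the four points $\lambda_j^{-5}$. Its Euler number is 24, so $S$ is a K3 surface. Geometrically, $\ker\hat f$ consists of five disjoint sections, and each component of an $I_5$ fibre meets exactly one of them.

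The group $\mu_5=\ker\hat f$ acts on $S$ by translation. Since $E'$ is defined over $\mathbf Q(t)$, there is also an involution $\iota$ of $S$, acting by $\sigma$ on the base and by $-1$ on $E'$. Together they give an action of $D=\mu_5\rtimes\langle\iota\rangle$.

The $\mathbf Q$-scheme $\mathcal T=\operatorname{Spec}k[T]/(T^5-\tau)$ is a $D$-torsor. Here $\mu_5$ multiplies $T$, while $\iota$ conjugates $k$ and inverts $T$. Define
$$X=(S\times\mathcal T)/D.$$
This is a twist of $S$, and so it is a K3 surface over $\mathbf Q$.

The surface $X$ is fibred in genus one curves over the twist $B$ of $\mathbf P^1_z$ given by
$$B(F)=\{z\in\mathbf P^1(F\otimes k):\bar z=\sigma(z)\}.$$
Thus $B$ is the conic $\mathrm N_{k/\mathbf Q}(27z+1)=82$. Since $(123+19\sqrt{41})/2$ has norm 82, we have $B\cong\mathbf P^1_{\mathbf Q}$. The five sections descend to a multisection $\Sigma$ of degree 5.

Let $X^\circ\subset X$ be the twist of $S|_U$. Over $k$, the surface $X$ is the twist of $S_k$ by $\tau\in H^1(k,\mu_5)$. Hence $\hat f$ induces a morphism $h:X_k^\circ\to E_{U}\times k$. For a field $F\supset k$ and $Q\in E_U(F)$,
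$$Q\in h(X^\circ(F))\iff a(Q)=\tau\text{ in }F^*/F^{*5}. \tag{8}$$

### 5.3. Local points: proof of (1) and (4)

The node of the fibre $z=0$ of $S$ is a rational point fixed by $\mu_5$. It gives a point of $X(k)$. So $X$ has points at all places that split in $k$, including the real place. It also has zero-cycles of degrees 2 and 5, and hence one of degree 1.

Let $q$ be a prime that does not split in $k$, and put $F=k\otimes\mathbf Q_q$. It suffices to find $z_0\in B(\mathbf Q_q)\cap U(F)$ whose fibre has an $F$-point. Indeed, that fibre then has divisors of degrees 2 and 5 over $\mathbf Q_q$, so it has a $\mathbf Q_q$-point by Riemann–Roch.

If $q\in\{3,7,41\}$, any such $z_0$ works, by (7) and (8) with $Q=O$.

Otherwise $q\ge11$ is inert. The equation $\mathrm N(27z+1)=82$ has $q+1>8$ solutions in $\mathbf F_{q^2}$, and they all lift. We can therefore choose $z_0$ whose reduction avoids those of the eight points removed from $\mathbf P^1$. Then $E$ has good reduction at $z_0$. By Lang's theorem, the image of $a$ contains every unit class, and in particular $\tau$. Now apply (8).

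This proves (1). Assertion (4) follows from Lemma 2.3.

### 5.4. The obstruction: proof of (2)

Put $\alpha=\operatorname{cores}_{k/\mathbf Q}(h^*\beta)\in(\operatorname{Br}X^\circ)[5]$. Let $M\in X^\circ(\mathbf Q_v)$. For each place $\mathfrak p\mid v$ of $k$, let $Q_{\mathfrak p}\in E_U(k_{\mathfrak p})$ be the image of $M$ under $h$. Then $a(Q_{\mathfrak p})=\tau$ by (8), and
$$\operatorname{inv}_v\alpha(M)=\sum_{\mathfrak p\mid v}\operatorname{inv}_{\mathfrak p}\beta(Q_{\mathfrak p}).$$

Suppose first that $v\neq\ell$. Then every term vanishes.

* If $v=\infty$, this holds because $\beta$ has odd order.
* If $v\in\{2,3,5,41\}$, it follows from (7) and Proposition 4.1(a). Note that $k_{\mathfrak p}=\mathbf Q_5$ when $v=5$.
* For any other $v$, the element $\tau$ is a unit and the characters $\chi_c$ are unramified, so it follows from Proposition 4.1(b).

Now let $v=\ell$. The two points $Q_{\mathfrak p}$ lie above $z_0$ and $\sigma(z_0)$ for some $z_0\in U(\mathbf Q_\ell)$. At these two places $\tau$ has valuation $1$ and $-1$ respectively. By Proposition 4.1(b), $z_0$ must reduce to a cusp $c$, and then $\sigma(z_0)$ reduces to $\sigma(c)$. Thus
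$$\operatorname{inv}_\ell\alpha(M)=\pm\tfrac15\big(\chi_c(\mathrm{Frob}_\ell)-\chi_{\sigma(c)}(\mathrm{Frob}_\ell)\big).$$
By equations (2) and (6), exactly one of the two terms is nonzero. So $\alpha(M)\ne0$.

Theorem 2.2 now shows that $\alpha\in\operatorname{Br}X$. Evaluation is locally constant and $X^\circ(\mathbf Q_v)$ is dense in $X(\mathbf Q_v)$, so assertion (2) holds on all of $X$. In particular, $\alpha$ has order 5 and is not constant.

### 5.5. The Picard number

**Lemma 5.1.** *The geometric Picard number of $S$ is 18.*

*Proof.* Let $S_E$ be the minimal elliptic surface of $E$ over $\mathbf P^1_z$. Like $S$, it is a K3 surface with four $I_5$ fibres and four $I_1$ fibres. Isogenous curves have the same Mordell–Weil rank. So, by the Shioda–Tate formula, $S$ and $S_E$ have the same geometric Picard number $\rho$, and $\rho\ge18$. We obtain the upper bound by degenerating $S_E$ at 41.

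Let $\mathcal R\to\mathbf P^1_t$ be the universal generalised elliptic curve over $X_1(5)_{\mathbf Z_{41}}$. Its total space is smooth and proper over $\mathbf Z_{41}$ [DR], and its geometric fibres over $\mathbf Z_{41}$ are rational elliptic surfaces.

The double cover (1) has the model
$$\mathcal C:\quad r^2=(9t-83)^2-8\cdot41.$$
This model is regular. Its special fibre consists of two copies of $\mathbf P^1_t$, crossing transversally at $t=-9$. At that point $t^2-11t-1\equiv15\pmod{41}$, so the fibre of $\mathcal R$ is a smooth elliptic curve $C$.

It follows that $\mathcal R\times_{\mathbf P^1}\mathcal C$ is a strictly semistable model of $S_E$. Its special fibre consists of two smooth rational surfaces meeting along $C$.

Rational surfaces have $H^1=H^3=0$. The weight spectral sequence [RZ] therefore shows that $H^2(\bar S_E,\mathbf Q_5)$ has graded pieces $H^1(\bar C,\mathbf Q_5)$ and $H^1(\bar C,\mathbf Q_5)(-1)$. These have dimension 2 and Frobenius weights 1 and 3. The span of the divisor classes has weight 2. Hence $\rho\le22-4=18$. ∎

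### 5.6. The algebraic Brauer group: proof of (3)

Put $\Lambda=\operatorname{Pic}\bar X$. Since $\operatorname{Br}_1X/\operatorname{Br}\mathbf Q$ injects into $H^1(\mathbf Q,\Lambda)$, it suffices to show that the latter group vanishes.

Let $s_i$, for $i\in\mathbf Z/5$, be the component of $\bar\Sigma$ corresponding to $\zeta^i$. Let $C_{j,i}$ be the component of the fibre $z=\lambda_j^{-5}$ that meets $s_i$. By Lemma 5.1, a basis of $\Lambda\otimes\mathbf Q$ consists of $s_0$, the fibre class, and the $C_{j,i}$ with $i\ne0$.

The action of a Galois element on $\Lambda$ is therefore determined by how it permutes the five sections and the four reducible fibres. Over $k(\zeta)$, the sections are permuted cyclically through $\pm\kappa_\tau$, and the fibres are permuted like the $\lambda_j$. So the action factors through
$$\Gamma=\operatorname{Gal}(kN(\tau^{1/5})/\mathbf Q),$$
and $H^1(\mathbf Q,\Lambda)=H^1(\Gamma,\Lambda)$. The normal subgroup $G=\operatorname{Gal}(kN(\tau^{1/5})/kN)$ has order 5 and acts by translating the index $i$.

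The space $\Lambda^G\otimes\mathbf Q$ is spanned by $\sum_is_i$ and the fibre class. So $\Gamma$ acts trivially on the torsion-free group $\Lambda^G$, and $H^1(\Gamma/G,\Lambda^G)=0$. By inflation–restriction, $H^1(\Gamma,\Lambda)$ injects into $H^1(G,\Lambda)^{\Gamma}$.

The field $k(\zeta,\tau^{1/5})$ is unramified at 31, so $2-5\varphi$ and $2-5\varphi'$ remain independent modulo squares in it. Hence there is an involution $\gamma\in\Gamma$ that fixes this field and exchanges $\lambda_1\leftrightarrow\lambda_2$ and $\lambda_3\leftrightarrow\lambda_4$. It commutes with $G$. Therefore
$$H^1(G,\Lambda)^\gamma=H^1(G,\Lambda^+),\qquad\text{where }\Lambda^+=(\Lambda\otimes\mathbf Z_5)^\gamma.$$

The basis above shows that $\Lambda^+$ has rank 10. It contains the ten classes $s_i$ and $D_i=C_{1,i}+C_{2,i}$. The fibres with $j=1,2$ are both pulled back from $t=\theta$, so their components have the same adjacency matrix $J$, which is that of a pentagon. The Gram matrix of the ten classes is
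$$2\begin{pmatrix}-I&I\\ I&J-2I\end{pmatrix}.$$
Its determinant is
$$-2^{10}\det(J-I)=-2^{10}\prod_{i=0}^4(\zeta^i+\zeta^{-i}-1)=-2^{10},$$
which is a 5-adic unit. So the ten classes form a $\mathbf Z_5$-basis of $\Lambda^+$. They make up two free $G$-orbits, so $\Lambda^+\cong\mathbf Z_5[G]^2$ and $H^1(G,\Lambda^+)=0$. This proves (3).

Finally, the Galois module $\Lambda$ is ramified at $\ell$ and unramified outside $\{5,31,41,\ell\}$. So different primes $\ell$ give non-isomorphic surfaces. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Take $p=7$ and the universal curve over $Y_1(7)$:
$$E:\ y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2,\qquad P=(0,0).$$
Its discriminant is $t^7(t-1)^7\Phi(t)$, where $\Phi(t)=t^3-8t^2+5t+1$ has discriminant $7^4$. Case (M) of Lemma 2.1 holds whenever $t$ reduces to $0$, $1$ or $\infty$; at $\infty$ one first rescales $x$ by $t^4$ and $y$ by $t^6$. The minimal elliptic surface $S$ of $E$ has three $I_7$ fibres and three $I_1$ fibres, so it is a K3 surface.

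Call a prime $\ell\equiv1\pmod7$ *admissible* if 2 is a seventh power modulo $\ell$, the cubic $\Phi$ splits modulo $\ell$, and none of its roots is a seventh power modulo $\ell$.

The prime $631=7\cdot90+1$ is admissible. Indeed, modulo 631 we have $2^{45}=1$, the roots of $\Phi$ are $56,170,413$, and their 90th powers are $21,441,133$.

Admissibility depends only on the Frobenius class in the splitting field of $(T^7-2)\Phi(T^7)$, which is unramified outside $\{2,7\}$. By Chebotarev's theorem there are infinitely many admissible primes.

Let $\ell$ be admissible, and let $\chi\in H^1(\mathbf Q,\mathbf Z/7)$ have conductor $\ell$. Let $X\to\mathbf P^1_t$ be the twist of $S$ by $\chi$, where $\mathbf Z/7$ acts through translation by $P$. A smooth fibre $X_{t_0}$ is the torsor under $E_{t_0}$ induced by $\pm\chi P$. It has a $\mathbf Q_v$-point exactly when $\chi_v$ is the class of a fibre of $f$ over a $\mathbf Q_v$-point, or equivalently when $\chi_vP\in\delta(E_{t_0}(\mathbf Q_v))$. By Lemma 2.1,
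$$X_{t_0}(\mathbf Q_v)\ne\emptyset\ \Longrightarrow\ \begin{cases}\chi_v\text{ is unramified}&\text{in case (G)},\\ \chi_v=0&\text{in case (M)}.\end{cases} \tag{9}$$

*Local points.* At $v=2$ and $v=\infty$ we have $\chi_v=0$, so the fibration has a section over $\mathbf Q_v$. At $v=\ell$, the nodes of the $I_1$ fibres are $\mathbf Q_\ell$-points fixed by the translation, so they give points of $X$. At any other prime, $\chi$ is unramified and one of the fibres $t=2$, $t=3$ has good reduction, since their discriminants are $-2^7\cdot13$ and $-6^7\cdot29$. The corresponding fibre of $X$ has a point by Lang's theorem and Hensel's lemma.

*The obstruction.* Let $\alpha=\chi\cup t$, a class defined on the union $X^\circ$ of the smooth fibres. Take $M\in X^\circ(\mathbf Q_v)$ above $t_0$.

If $v\ne\ell$, then by (9) either $\chi_v=0$, or $t_0$ is a unit and $\chi_v$ is unramified. In both cases $\alpha(M)=0$.

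If $v=\ell$, then (9) excludes cases (G) and (M), so $t_0$ reduces to a root of $\Phi$. Thus $t_0$ is a unit that is not a seventh power. Since $\chi_\ell$ is tamely ramified, $\alpha(M)\ne0$.

By Theorem 2.2, $\alpha\in\operatorname{Br}X$. By continuity, $X(\mathbf A_{\mathbf Q})^\alpha=\emptyset$. The class $\alpha$ has order 7, and it is algebraic because it splits over the field cut out by $\chi$.

The seven torsion sections give a multisection of degree 7, so Lemma 2.3 applies. The three nodes give a zero-cycle of degree 3, so there is a zero-cycle of degree 1. Finally, inertia at $\ell$ permutes the classes of the seven sections nontrivially, so $\operatorname{Pic}\bar X$ is ramified at $\ell$. For a given surface this happens at only finitely many primes, so we obtain infinitely many isomorphism classes. ∎

## 7. Proof of Theorem C

**Proposition 7.1.** *Let $p\neq q$ be odd primes. Let $E_1,E_2$ be elliptic curves over $\mathbf Q$ with an isomorphism of Galois modules $\psi:E_2[p]\to E_1[p]$. Suppose that at $q$ the curve $E_1$ has good reduction and $E_2$ has multiplicative reduction. Then $Y=\operatorname{Kum}(E_1\times E_2)$ satisfies $\operatorname{Br}_1Y=\operatorname{Br}\mathbf Q$, and a class of order $p$ obstructs weak approximation on $Y$.*

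*Proof.* The reduction types show that $E_1$ and $E_2$ are not geometrically isogenous. For such a pair, $\operatorname{Br}_1Y=\operatorname{Br}\mathbf Q$ by [SZ, Proposition 1.4].

A simultaneous quadratic twist does not change $Y$. Twisting by an integer prime to $q$, we may assume that $E_2$ has split multiplicative reduction at $q$.

The cup product of the two multiplication-by-$p$ torsors, followed by $\psi$ and the Weil pairing, gives a class $b\in\operatorname{Br}(E_1\times E_2)[p]$ with
$$b(Q_1,Q_2)=\delta(Q_1)\cup\psi_*\delta(Q_2).$$
This class is invariant under $-1$ and has odd order. It therefore descends to a class $\alpha\in(\operatorname{Br}Y)[p]$ that takes the same values at the images of points outside the 2-torsion; see [SZ, Theorem 2.4 and its proof] and [AN, §2.2].

Let $Q_2$ be the image of $q\in\mathbf Q_q^*$ under the Tate uniformisation of $E_2$. Inertia acts trivially on $E_2[p]\cong E_1[p]$. The restriction of $\delta(Q_2)$ to inertia is the nonzero tame character with values in $\mu_p\subset E_2[p]$. So $\psi_*\delta(Q_2)$ is ramified.

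On the other hand, $\delta(E_1(\mathbf Q_q))$ is the unramified subgroup of $H^1(\mathbf Q_q,E_1[p])$, which is its own annihilator under local Tate duality. Hence $b(Q_1,Q_2)\ne0$ for some $Q_1\in E_1(\mathbf Q_q)$, while $b(O,O)=0$.

By local constancy, both values are also taken outside the 2-torsion. So $\alpha$ is not constant on $Y(\mathbf Q_q)$. Since $Y(\mathbf Q)\ne\emptyset$, it obstructs weak approximation. ∎

The projection $Y\to E_2/\{\pm1\}=\mathbf P^1$ is an elliptic fibration with a section. Theorem C follows by applying Proposition 7.1 to the following known pairs with isomorphic $p$-torsion. Curves are given by Cremona labels, whose numerical part is the conductor.

| $p$ | $E_1$ | $E_2$ | $q$ | Source |
|---|---|---|---|---|
| 11 | 1782b1 | a curve of conductor $1782\cdot251$ | 251 | [F2, Example 7.7] |
| 13 | 52a1 | 988b1 | 19 | [F3, §1] |
| 17 | 3675b1 | 47775b1 | 13 | Cremona; see [F4, §§1–2] |

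In each row, $q$ does not divide the conductor of $E_1$ and exactly divides that of $E_2$. ∎
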